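\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\title[Divisors of the Euler and Carmichael functions]{The average number of
divisors of the Euler and Carmichael functions: a short proof and the sharp
constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim proved that the average of $\tau(\lambda(n))$ over $n\le x$ is at least
$\exp\big((2e^{-\gamma/2}+o(1))\sqrt{\log x/\log\log x}\big)$. We give a short
proof by induction on the number of prime factors of $n$. Its deepest input is
the classical Bombieri--Vinogradov theorem. One further lemma raises the
constant to $2\sqrt2e^{-\gamma/2}$, which matches the upper bound of Luca and
Pomerance and proves a conjecture of Kim.
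\end{abstract}
\maketitle

\section{Introduction}
The group $(\Z/n\Z)^*$ has order $\phi(n)$, the Euler function, and exponent
$\lambda(n)$, the Carmichael function. Thus $\lambda(n)\mid\phi(n)$, and
$\lambda(p)=p-1$ for a prime $p$. If $m\mid n$, then $\phi(m)\mid\phi(n)$ and
$\lambda(m)\mid\lambda(n)$.

Let $\tau$ be the divisor function. By results of Erd\H{o}s and Pomerance
\cite{EP}, both $\tau(\phi(n))$ and $\tau(\lambda(n))$ equal
$2^{(1/2+o(1))(\log\log n)^2}$ for almost all $n$. Their averages are much
larger, and are measured by powers of
$$
F(x)=\exp\left(\sqrt{\frac{\log x}{\log\log x}}\right).
$$
Indeed, with $\gamma$ denoting Euler's constant, Luca and Pomerance
\cite[Theorems 1 and 2]{LP} (see also \cite{LP2}) showed that as $x\to\infty$,
\begin{equation}\label{eq:LP}
xF(x)^{\frac17e^{-\gamma/2}+o(1)}\le\sum_{n\le x}\tau(\lambda(n))
\le\sum_{n\le x}\tau(\phi(n))\le xF(x)^{2\sqrt2e^{-\gamma/2}+o(1)}.
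\end{equation}
Our first aim is a simple proof of the following improvement of the lower
bound, which is the main theorem of Kim \cite{K}.

\begin{theorem}[Kim]\label{thm:main}
As $x\to\infty$,
$$
\sum_{n\le x}\tau(\phi(n))\ge\sum_{n\le x}\tau(\lambda(n))
\ge xF(x)^{2e^{-\gamma/2}+o(1)}.
$$
\end{theorem}

Like \cite{LP} and \cite{K}, we use integers $n=p_1\cdots p_v$ with $v$ of
order $\log F(x)$, and form divisors of $\lambda(n)$ by multiplying divisors of
the numbers $p_i-1$. The difficulty is that these numbers have common factors.
Kim deals with it by ignoring all prime factors up to $\log x$ and showing that
larger ones are seldom shared. That proof, the only earlier one we know, uses
primes in progressions to moduli beyond the square root \cite{BFI,F}, the
Brun--Titchmarsh inequality, a Poisson law for the prime factors of $p-1$, and
an approximation of a $v$-dimensional simplex by cubes.

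We instead adjoin the primes one at a time. In passing from $n$ to $np$, we
count just those divisors of $p-1$ that are coprime to $\lambda(n)$. Common
factors then never have to be estimated, and none of the four tools above is
needed. All that is required is a lower bound for a single sum over primes,
uniform in the coprimality condition. Multiplication by a prime occurs once in
the proofs of \cite{LP} and \cite{K}, as the last step. The new point is to
iterate it, letting the excluded primes depend on $n$. The complete proof is in
Sections 2 and 3.

Kim deduced from Theorem \ref{thm:main} that the two middle sums in
\eqref{eq:LP} have different orders of magnitude. For completeness, Section 4
gives a condensed form of that deduction.

\begin{theorem}[Kim]\label{thm:ratio}
As $x\to\infty$,
$$
\sum_{n\le x}\tau(\lambda(n))=o\Big(\sum_{n\le x}\tau(\phi(n))\Big).
$$
\end{theorem}

Our proof of Theorem \ref{thm:main} uses only the smaller half of the available
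divisors of $p-1$. In Section 5 we recover the other half by symmetry. The
lower bound then meets the upper bound in \eqref{eq:LP}, which proves
\cite[Conjecture 1.1]{K}.

\begin{theorem}\label{thm:sharp}
As $x\to\infty$, each of the sums $\sum_{n\le x}\tau(\lambda(n))$ and
$\sum_{n\le x}\tau(\phi(n))$ equals
$$
xF(x)^{2\sqrt2e^{-\gamma/2}+o(1)}.
$$
\end{theorem}

The upper bound in \eqref{eq:LP} is the only result of \cite{K,LP,LP2} that we
use without proof, and it is needed only for the upper bound in Theorem
\ref{thm:sharp}. Otherwise we rely on textbook results. These are the prime
number theorem, Stirling's formula, Mertens' formula
$\prod_{p\le t}(1-1/p)\sim e^{-\gamma}/\log t$, the elementary bound
$\sum_{n\le t}\tau(n)^2\ll t\log^3t$, and the following weak form of the
Bombieri--Vinogradov theorem (see \cite[Chapter 28]{D}): for fixed
$0<\theta<\frac12$ and all $t\ge2$,
\begin{equation}\label{eq:BV}
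\sum_{d\le t^\theta}\left|\pi(t;d,1)-\frac{\pi(t)}{\phi(d)}\right|
\ll_\theta\frac t{\log t}.
\end{equation}
Here $\pi(t)$ counts the primes up to $t$, and $\pi(t;d,1)$ counts those
congruent to $1$ modulo $d$.

The letters $p,q$ denote primes, $\omega(n)$ is the number of distinct prime
factors of $n$, and $\log_2x=\log\log x$. We write $b\mid a^\infty$ if every
prime factor of $b$ divides $a$. Our restricted divisor function is
$$
\tau(n;a):=\#\{d\mid n:\ (d,a)=1\}.
$$
We always take $x$ sufficiently large, and set
$$
y:=\exp\big(\sqrt{\log x}\big),\qquad z:=\sqrt{\log x}\,\log_2x,\qquad
\cP:=\{p:\ \tau(p-1)\le\log^4x\}.
$$

\section{Lemmas}
We first count the small divisors of shifted primes that are coprime to a given
integer $a$. The opening inequality of the proof is familiar from Selberg's
sieve; compare \cite{LR}.

\begin{lemma}\label{lem:small}
Fix $0<\theta<\frac12$. As $x\to\infty$, uniformly for $y\le t\le x$ and for
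positive integers $a$ with $\omega(a)\le z$,
\begin{equation}\label{eq:small}
\sum_{\substack{d\le t^\theta\\(d,a)=1}}\pi(t;d,1)
\ge\big(2\theta e^{-\gamma}+o(1)\big)\frac t{\log_2x}.
\end{equation}
\end{lemma}

\begin{proof}
Every positive integer factors as $bd$ with $b\mid a^\infty$ and $(d,a)=1$.
Hence
$$
\frac a{\phi(a)}\sum_{\substack{d\le t^\theta\\(d,a)=1}}\frac1{\phi(d)}
\ge\sum_{b\mid a^\infty}\frac1b\sum_{\substack{d\le t^\theta\\(d,a)=1}}\frac1d
\ge\sum_{n\le t^\theta}\frac1n\ge\theta\log t.
$$
By \eqref{eq:BV} and the prime number theorem, the left side of
\eqref{eq:small} is therefore at least
$$
(\theta+o(1))\frac{\phi(a)}a\,t-O\left(\frac t{\sqrt{\log x}}\right).
$$
Now $\phi(a)/a$ is at least the product of $1-1/q$ over the first
$\lfloor z\rfloor$ primes $q$. The last of these primes is
$z^{1+o(1)}=(\log x)^{1/2+o(1)}$, so by Mertens' formula the product is
$(2e^{-\gamma}+o(1))/\log_2x$.
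\end{proof}

Call a constant $c>0$ \emph{admissible} if, for all sufficiently large $x$,
\begin{equation}\label{eq:adm}
\sum_{\substack{p\le t\\p\in\cP}}\tau(p-1;a)\ge\frac{ct}{\log_2x}
\qquad\text{whenever }y\le t\le x\text{ and }\omega(a)\le z.
\end{equation}

\begin{lemma}\label{lem:adm}
Every $c$ with $0<c<e^{-\gamma}$ is admissible.
\end{lemma}

\begin{proof}
Choose $\theta<\frac12$ with $2\theta e^{-\gamma}>c$. The sum
$\sum_{p\le t}\tau(p-1;a)$ is at least the left side of \eqref{eq:small}. The
primes outside $\cP$ contribute to this sum at most
\begin{equation}\label{eq:discard}
\sum_{\substack{p\le t\\p\notin\cP}}\tau(p-1)
\le\frac1{\log^4x}\sum_{n\le t}\tau(n)^2\ll\frac t{\log x},
\end{equation}
so \eqref{eq:adm} follows from Lemma \ref{lem:small}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:main} follows from Lemma \ref{lem:adm} and the next result, on
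letting $c$ increase to $e^{-\gamma}$.

\begin{theorem}\label{thm:induction}
If $c$ is admissible, then
$\sum_{n\le x}\tau(\lambda(n))\ge xF(x)^{2\sqrt c+o(1)}$ as $x\to\infty$.
\end{theorem}

\begin{proof}
Put $\kappa=c/\log_2x$ and $v=\lfloor\sqrt{\kappa\log x}\rfloor$, and note that
$y^v=x^{o(1)}$. Let $\cN_k$ be the set of products of $k$ primes from $\cP$,
with repetitions allowed, and let
$$
G_k(t):=\sum_{\substack{n\le t\\n\in\cN_k}}\tau(\lambda(n)).
$$

We need two facts about $\lambda$. First, for every $n$ and every prime $p$,
\begin{equation}\label{eq:step}
\tau(\lambda(np))\ge\tau(\lambda(n))\,\tau(p-1;\lambda(n)).
\end{equation}
Indeed, $\lambda(n)$ and $p-1$ both divide $\lambda(np)$, so the products
$d_1d_2$ with $d_1\mid\lambda(n)$, $d_2\mid p-1$ and $(d_2,\lambda(n))=1$ are
distinct divisors of $\lambda(np)$. Second,
\begin{equation}\label{eq:few}
\omega(\lambda(n))\le v(1+6\log_2x)\le z\qquad(n\in\cN_k,\ k\le v).
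\end{equation}
This holds because each prime factor of $\lambda(n)$ divides $p(p-1)$ for some
$p\mid n$, and $2^{\omega(p-1)}\le\tau(p-1)\le\log^4x$ for $p\in\cP$.

We now show by induction on $k$ that
\begin{equation}\label{eq:G}
G_k(t)\ge\frac{\kappa^k\,t}{k!\,(k-1)!}\left(\log\frac t{y^k}\right)^{k-1}
\qquad(1\le k\le v,\ \ y^k\le t\le x).
\end{equation}
For $k=1$ this says $G_1(t)\ge\kappa t$, which is \eqref{eq:adm} with $a=1$.
Assume \eqref{eq:G} for some $k<v$, and let $y^{k+1}\le t\le x$. An element of
$\cN_{k+1}$ can be written as $np$ in at most $k+1$ ways. We apply
\eqref{eq:step}, and then \eqref{eq:adm} with $a=\lambda(n)$, as
\eqref{eq:few} permits. This gives
$$
(k+1)G_{k+1}(t)
\ge\sum_{\substack{n\le t/y\\n\in\cN_k}}\tau(\lambda(n))
   \sum_{\substack{p\le t/n\\p\in\cP}}\tau(p-1;\lambda(n))
\ge\kappa t\sum_{\substack{n\le t/y\\n\in\cN_k}}\frac{\tau(\lambda(n))}n.
$$
By partial summation and the induction hypothesis, the last sum is at least
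$$
\int_{y^k}^{t/y}\frac{G_k(u)}{u^2}\,du
\ge\frac{\kappa^k}{k!\,(k-1)!}\int_{y^k}^{t/y}
   \left(\log\frac u{y^k}\right)^{k-1}\frac{du}u
=\frac{\kappa^k}{(k!)^2}\left(\log\frac t{y^{k+1}}\right)^k.
$$
This proves \eqref{eq:G} for $k+1$.

Finally, take $k=v$ and $t=x$. Since $\kappa\log(x/y^v)=(1+o(1))v^2$,
Stirling's formula gives
$$
\sum_{n\le x}\tau(\lambda(n))\ge G_v(x)
\ge\frac x{\log x}\cdot\frac{\big(\kappa\log(x/y^v)\big)^v}{(v!)^2}
=xe^{(2+o(1))v}.
$$
As $v=(\sqrt c+o(1))\log F(x)$, this is the required bound.
\end{proof}

\section{Proof of Theorem \ref{thm:ratio}}
The argument of this section is that of \cite[Section 4]{K}, which builds on
\cite{LP}, with a trivial estimate in place of the Brun--Titchmarsh inequality.
We use freely that $\tau(mn)\le\tau(m)\tau(n)$. Put
$$
T=\sum_{n\le x}\tau(\phi(n)),\qquad k=\lceil6\log_2x\rceil,\qquad
w=\left\lfloor\frac{\sqrt{\log x}}{(\log_2x)^2}\right\rfloor.
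$$
Since $\pi(u)\gg u/\log u$ for $u\ge2$, and $\phi(m)\mid\phi(mp)$,
\begin{equation}\label{eq:recip}
\frac x{\log x}\sum_{m\le x/2}\frac{\tau(\phi(m))}m
\ll\sum_{mp\le x}\tau(\phi(m))
\le\sum_{n\le x}\omega(n)\tau(\phi(n))\ll T\log x.
\end{equation}
We bound the contributions of three classes of $n$ to
$\sum_{n\le x}\tau(\lambda(n))$.

Suppose first that $2^k\mid\lambda(n)$. Then $n=mr$, where $r$ is either $2^k$
or a prime congruent to $1$ modulo $2^k$. Let $j=\lfloor r/2^k\rfloor$. The
integer $\phi(n)/\phi(m)$ either divides $2^kj$ or is prime, so
$\tau(\phi(n))\le(k+1)\tau(j)\tau(\phi(m))$. Each $j$ comes from at most two
values of $r$. By \eqref{eq:recip}, these $n$ contribute at most
$$
2(k+1)\sum_{m\le x/2}\tau(\phi(m))\sum_{j\le x/(2^km)}\tau(j)
\ll\frac k{2^k}\,T\log^3x\ll\frac T{\log x}.
$$

Next, since $\tau(\phi(p^\nu))=\nu\tau(p-1)$, the $n$ with $\omega(n)\le w$
contribute at most
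$$
x\sum_{\substack{n\le x\\\omega(n)\le w}}\frac{\tau(\phi(n))}n
\le x\Big(1+\sum_{p\le x}\sum_{\nu\ge1}\frac{\nu\tau(p-1)}{p^\nu}\Big)^w
\le x(\log x)^{O(w)}=xF(x)^{o(1)}.
$$
By Theorem \ref{thm:main}, this is also $O(T/\log x)$.

For every other $n$ we have $2^k\nmid\lambda(n)$ and $2^w\mid\phi(n)$. As
$\lambda(n)\mid\phi(n)$, comparing the powers of $2$ gives
$\tau(\lambda(n))\le\frac k{w+1}\tau(\phi(n))$. The three classes together
therefore contribute $O(T/\log x+kT/w)=o(T)$. \qed

\section{Proof of Theorem \ref{thm:sharp}}
We double the range in Lemma \ref{lem:adm} by pairing each small divisor with
its complementary divisor. This pairing, combined with the
Bombieri--Vinogradov theorem, is the method of Rodriquez \cite{R} and
Halberstam \cite{H} for the Titchmarsh divisor problem. The exceptional primes
are handled by Rankin's trick.

\begin{lemma}\label{lem:double}
Every $c$ with $0<c<2e^{-\gamma}$ is admissible.
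\end{lemma}

\begin{proof}
Choose $\theta<\frac12$ with $4\theta e^{-\gamma}>c$. Let $y\le t\le x$ and
$\omega(a)\le z$; all estimates below are uniform in $t$ and $a$. For $p\le t$,
write $p-1=b_pm_p$ with $b_p\mid a^\infty$ and $(m_p,a)=1$, so that
$\tau(p-1;a)=\tau(m_p)$. Let $N(p)$ be the number of divisors $d\le t^\theta$
of $m_p$. Then $\sum_{p\le t}N(p)$ is the left side of \eqref{eq:small}.

If $m_p>t^{2\theta}$, then $m_p/d>t^\theta$ for each such $d$, so
$\tau(m_p)\ge2N(p)$. For the remaining $p$ we use the trivial inequality
$\tau(m_p)\ge2N(p)-\tau(m_p)$. Hence, by Lemma \ref{lem:small},
\begin{equation}\label{eq:double}
\sum_{p\le t}\tau(p-1;a)
\ge\big(4\theta e^{-\gamma}+o(1)\big)\frac t{\log_2x}-E,
\qquad E:=\sum_{\substack{p\le t\\m_p\le t^{2\theta}}}\tau(m_p).
\end{equation}
The pair $(b_p,m_p)$ determines $p$, and $b_pm_p\le t$. Therefore
$$
E\le\sum_{m\le t^{2\theta}}\sum_{b\mid a^\infty}\tau(m)\sqrt{\frac t{bm}}
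=\sqrt t\sum_{m\le t^{2\theta}}\frac{\tau(m)}{\sqrt m}
 \prod_{q\mid a}\left(1-\frac1{\sqrt q}\right)^{-1}.
$$
The sum over $m$ is $O(t^\theta\log t)$. The logarithm of the product is
$$
\ll\sum_{q\mid a}\frac1{\sqrt q}\le\sum_{j\le z}\frac1{\sqrt j}
\le2\sqrt z=o(\log t),
$$
since $\log t\ge\sqrt{\log x}$. Thus $E\le t^{1/2+\theta+o(1)}$, which is
$o(t/\log_2x)$ because $\theta<\frac12$ and $t\ge y$. Now \eqref{eq:double} and
\eqref{eq:discard} give \eqref{eq:adm}.
\end{proof}

Applying Theorem \ref{thm:induction} and letting $c$ increase to
$2e^{-\gamma}$, we obtain
$$
\sum_{n\le x}\tau(\phi(n))\ge\sum_{n\le x}\tau(\lambda(n))
\ge xF(x)^{2\sqrt2e^{-\gamma/2}+o(1)}.
$$
Together with the upper bound in \eqref{eq:LP}, this proves Theorem
\ref{thm:sharp}. \qed

\end{document}
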